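\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tb}{\mathrm{tb}}

\begin{document}

\title{Lagrangian rim surgery costs one stabilization of each sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many stabilizations are needed before a Lagrangian concordance can be knotted. First, we show that rim surgery on an exact Lagrangian cobordism, by an arbitrary knot, can be performed after one positive and one negative stabilization. It follows that every Legendrian knot other than the standard unknot has infinitely many non-homeomorphic self-concordances after these two stabilizations, and that three suffice for the standard unknot. This answers a question of Dimitroglou Rizell on the existence of a universal bound. Among other results, we find infinitely many non-regular self-concordances of a fillable twist knot, and an infinite exotic family of Lagrangian cobordisms with fixed ends.
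\end{abstract}

\tableofcontents

\section{Introduction}

Two opposite behaviors are known for Lagrangian concordances from a Legendrian unknot to itself in the symplectization of $(S^3,\xi_{\mathrm{st}})$:
\begin{align*}
\{\text{stabilizations of one sign only}\} &\ \Longrightarrow\ \{\text{always unknotted}\},\\
\{\text{sufficiently many of both signs}\} &\ \Longrightarrow\ \{\text{can be knotted}\}.
\end{align*}
We recall both in Section~\ref{subsec:context}. The second comes from an approximation theorem, which does not say what ``sufficiently many'' means. The goal of this paper is to show that the transition happens almost immediately, by a construction that can be written in closed form.

\subsection{Rigidity, flexibility, and the number of stabilizations}\label{subsec:context}

Let $U$ be the max-tb unknot and let $S_\pm$ denote stabilization. Building on work of Eliashberg and Polterovich \cite{EP}, Chantraine, Dimitroglou Rizell, Ghiggini, and Golovko showed that every Lagrangian concordance from $U$ to itself is smoothly unknotted \cite{CDGG}. Dimitroglou Rizell extended this to $S_+^k(U)$ and $S_-^k(U)$ for all $k$ \cite[Theorem 1.6]{DR}.

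In the same paper he proved that a totally real concordance can be approximated by a Lagrangian one once its ends are stabilized enough times with both signs. In particular, given $\Lambda$ and $N$, there are $k_\pm$ such that $S_+^{k_+}S_-^{k_-}(\Lambda)$ has $N$ pairwise non-homeomorphic self-concordances \cite[Theorem 1.3]{DR}. The approximation theorem has since produced non-regular concordances between stabilized knots \cite{DRG1} and between fillable knots \cite{DRG2}, as well as non-decomposable self-concordances \cite{Gol} and cobordisms of higher genus \cite{GK}. It gives no estimate for $k_\pm$. The one explicit count we know is due to Guadagni \cite{Gua}, who used Lagrangian diagram moves \cite{Lin} to build a non-decomposable concordance from $\overline{9_{46}}$ to the unknot with five stabilizations. The motivating problem of this article is the following.

\begin{question}[{\cite[Question 1.4]{DR}}]\label{q:main}
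For a given knot, how many stabilizations $k_+,k_-$ are needed to obtain $N$ pairwise non-homeomorphic self-concordances? Is the number universally bounded?
\end{question}

One can stack copies of a single knotted example, but this gives no value for $k_\pm$ and produces only repeated copies of one knotting. We show that $(k_+,k_-)=(2,1)$ works for all $\Lambda$ and $N$. For $\Lambda\neq U$ the pair $(1,1)$ works, and by the rigidity above no smaller pair works for all such $\Lambda$. The single case we do not decide is whether $(1,1)$ also works for $U$; see Section~\ref{sec:remaining}.

\subsection{Main results}

Our main results are Theorems \ref{thm:rim}, \ref{thm:self}, and \ref{thm:exotic}. Each is discussed below with its corollaries.

\subsubsection{Lagrangian rim surgery}

Rim surgery, due to Fintushel and Stern \cite{FS}, replaces an annular neighborhood of a curve $\delta$ on a surface by the product of a circle with a knotted arc. It depends on a framing \cite{Kim}. A curve on a Lagrangian surface $L$ has a preferred one, and we write $L_K(\delta)$ for the corresponding rim surgery by a knot $K$; see Section~\ref{subsec:rim}.

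\begin{theorem}\label{thm:rim}
Let $L$ be an exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$ in the symplectization of a closed contact $3$-manifold. Let $\delta\subset L$ be an embedded circle, and let $\gamma\subset L$ be an embedded arc from the negative end to the positive end that meets $\delta$ once, transversally. For every knot $K$, the surface $L_K(\delta)$ is smoothly isotopic to an exact Lagrangian cobordism from $S_+S_-(\Lambda_-)$ to $S_+S_-(\Lambda_+)$.
\end{theorem}

The stabilizations occur on the components met by $\gamma$. The point is that their number does not depend on $K$.

The idea of reusing a zigzag comes from Breen's proof that regularly slice knots are once-stably decomposably slice \cite{Bre}. There, a concordance is viewed as a trivial cylinder for a homotoped Liouville structure, so that it can be modified in a standard model. A strand is then carried past any number of obstructing strands by reusing one zigzag, instead of spending one at each obstruction \cite[\S 4.1]{Bre}. In our setting the obstructions are earlier parts of the cobordism itself. We lay the cobordism along a diagram of $K$, and at every crossing the same two zigzags decide which sheet passes over.

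\begin{remark}
Other ingredients are also borrowed. Spinning a knotted arc inside a Weinstein neighborhood is the source of the totally real examples in \cite[\S 3]{DR}. Our formula for a Lagrangian annulus is the usual trace of a Legendrian isotopy \cite{EHK}. Bending a Lagrangian along a plane curve is standard in the theory of Lagrangian cobordism, and it is well known that a zigzag lets one displace the zero section in the Lagrangian projection.
\end{remark}

\subsubsection{Knotted self-concordances}

We now work in the symplectization of $(S^3,\xi_{\mathrm{st}})$.

\begin{theorem}\label{thm:self}
Let $\Lambda\neq U$ be a Legendrian knot. Then $S_+S_-(\Lambda)$ has infinitely many Lagrangian self-concordances whose complements have pairwise non-isomorphic fundamental groups. None of them is ribbon, regular, or decomposable.
\end{theorem}

Taking $\Lambda=S_+(U)$ covers the standard unknot with three stabilizations. For unknots we can also name the surfaces. A concordance between unknots determines a $2$-knot by capping off both ends.

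\begin{corollary}\label{cor:unknots}
Let $a,b\geq 1$ and $1\leq n\leq a+b-1$. Every $n$-twist-spun knot is realized by a Lagrangian self-concordance of $S_+^aS_-^b(U)$. In particular, $S_+^2S_-(U)$ realizes the $2$-twist spin of every knot.
\end{corollary}

For transverse knots there is no exceptional case.

\begin{corollary}\label{cor:transverse}
After one stabilization, every transverse knot has infinitely many pairwise non-homeomorphic symplectic self-concordances.
\end{corollary}

This is sharp, since symplectic self-concordances of the transverse unknot with self-linking number $-1$ are unknotted \cite[\S 2]{DR}. Following \cite{DRG2}, we can also remove the stabilizations by Whitehead doubling. Our bounds make the resulting knot small.

\begin{corollary}\label{cor:twist}
The Legendrian Whitehead double of $S_+^2S_-(U)$, a fillable representative of the positive twist knot $9_2$, has infinitely many pairwise non-homeomorphic, non-regular self-concordances.
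\end{corollary}

\subsubsection{Exotic cobordisms}

Rim surgery is a standard source of exotic surfaces, and Theorem~\ref{thm:rim} makes an infinite family of them Lagrangian at once.

\begin{theorem}\label{thm:exotic}
There are a Legendrian knot $\Lambda$ and infinitely many exact Lagrangian cobordisms $L_1,L_2,\dots$ of genus one from $S_+^2S_-(U)$ to $\Lambda$ that are pairwise homeomorphic, but pairwise non-diffeomorphic, as surfaces in $[0,1]\times S^3$.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:background} reviews cobordisms, stabilization, and rim surgery, and states the outside results we use. We prove Theorem~\ref{thm:rim} in Section~\ref{sec:rim}, Theorem~\ref{thm:self} and its corollaries in Section~\ref{sec:self}, and Theorem~\ref{thm:exotic} in Section~\ref{sec:exotic}. Section~\ref{sec:remaining} describes what the method leaves open.

\medskip
\noindent\textit{Conventions.} Surfaces are oriented. Smooth isotopies of cobordisms may move the cylindrical ends. Homeomorphisms and diffeomorphisms of cobordisms are maps of pairs, taken after truncating the ends. We write $S^1=\R/\Z$, and $J^1S^1$ carries the contact form $dz-y\,d\theta$.

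\section{Background}\label{sec:background}

\subsection{Exact cobordisms and adapted Liouville forms}

Let $(Y,\alpha)$ be a closed contact $3$-manifold, and set $X=\R_s\times Y$, $\lambda=e^s\alpha$, and $\omega=d\lambda$. An \textit{exact Lagrangian cobordism} from $\Lambda_-$ to $\Lambda_+$ is a properly embedded surface $L\subset X$ that is cylindrical over $\Lambda_\pm$ for $\pm s\gg0$ and satisfies $\lambda|_L=dh$, with $h$ constant on the negative end and constant on the positive end.

A Legendrian isotopy induces a Lagrangian concordance that is smoothly a product \cite{EHK}. We may therefore change the ends of a cobordism by Legendrian isotopies without changing its smooth type, and we do so without comment.

The next lemma makes a prescribed part of $L$ look like a trivial cylinder; compare \cite[\S 3.2]{Bre}.

\begin{lemma}\label{lemma:adapted}
Let $W$ be a vector field on $L$ that equals $\partial_s$ outside a compact set. There is a function $F:X\to\R$, constant for $s\ll0$ and constant for $s\gg0$, such that $\lambda'=\lambda+dF$ vanishes on $TL$ and its Liouville vector field restricts to $W$ along $L$.
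\end{lemma}

\begin{proof}
The section $\beta=\iota_W\omega-\lambda$ of $T^*X|_L$ restricts to $-dh$ on $TL$. Hence $(-h,\beta)$ is the $1$-jet along $L$ of a function $F$. On the ends, $\beta=0$ and $h$ is constant, so $F$ can be taken constant there. Along $L$ we have $\lambda'=\iota_W\omega$, which gives both claims.
\end{proof}

We call $\lambda'$ \textit{adapted} to $(L,W)$.

Suppose that $\gamma$ is a flow line of $W$ from the negative end to the positive end. The Liouville flow of $\lambda'$ identifies a neighborhood of $\gamma$ with the symplectization of a Darboux ball, and $L$ with the cylinder over a Legendrian arc. Adding a zigzag to this arc gives the \textit{stabilization of $L$ along $\gamma$} of Etnyre and Leverson \cite{EL}. It is smoothly isotopic to $L$, and both of its ends are stabilized.

\subsection{Rim surgery}\label{subsec:rim}

Let $\delta\subset L$ be an embedded circle. The normal bundle of $L$ is $T^*L$. Pushing $\delta$ along its conormal line gives a curve $\ell\subset X-L$, the \textit{Lagrangian pushoff}. If $L=\R\times\Lambda$ and $\delta=\{0\}\times\Lambda$, then $\ell$ is the contact longitude of $\Lambda$.

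Choose a tubular neighborhood $S^1\times B^3$ of $\delta$ that meets $L$ in $S^1\times I$, where $I$ is a diameter, and in which $\ell=S^1\times\{\mathrm{pt}\}$. Let $I_K\subset B^3$ be the result of tying $K$ into $I$. The surface $L_K(\delta)$ is obtained by replacing $S^1\times I$ with $S^1\times I_K$.

Write $\pi_K$ for the group of $K$ and $\mu$ for a meridian of $L$. By van Kampen's theorem,
\begin{equation}\label{eq:pushout}
\pi_1(X-L_K(\delta))\ \cong\ \pi_1(X-L)*_{\Z^2}(\pi_K\times\Z).
\end{equation}
This is the pushout in which $\mu$ is identified with a meridian of $K$ and $\ell$ with the generator of $\Z$. The maps from $\Z^2$ need not be injective.

For a smooth surface, the same construction can be carried out with any pushoff of $\delta$. Suppose that $D$ is a locally flat \textit{compressing disk} for $\delta$. This means that $D$ meets the surface only in $\partial D=\delta$, and that the normal direction of $\delta$ in the surface extends to a nonvanishing normal field on $D$. Then \textit{$n$-twist rim surgery} uses the pushoff that differs by $n$ meridians from the pushoff along $D$.

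\subsection{Results we quote}

\begin{theorem}[Hamilton \cite{Ham}]\label{thm:ham}
Let $\pi$ be the group of a knot in $S^3$, let $C\subset\pi$ be an abelian subgroup, and let $g\notin C$. There is a homomorphism $\rho$ from $\pi$ to a finite group with $\rho(g)\notin\rho(C)$.
\end{theorem}

\begin{theorem}[Juh\'asz, Miller, and Zemke \cite{JMZ}]\label{thm:jmz}
Let $F\subset B^4$ be a connected quasipositive surface bounding a knot. Let $\delta\subset F$ be a non-separating circle with a locally flat compressing disk $D$. Let $F_n$ be the result of $1$-twist rim surgery along $\delta$ by the connected sum of $n$ trefoils; the same holds for $(-1)$-twist rim surgery. Each $F_n$ is topologically isotopic to $F$ by an isotopy supported near $D$, and the pairs $(B^4,F_n)$ are pairwise non-diffeomorphic.
\end{theorem}

We also use three standard facts.
\begin{enumerate}
\item A Lagrangian cobordism can be perturbed to a symplectic cobordism between the positive transverse pushoffs of its ends \cite[Lemma 4.1]{CGHS}. For a filling, the result is smoothly equivalent to a quasipositive surface \cite{BO}.
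\item The satellite of a Lagrangian concordance by a Legendrian pattern is a Lagrangian concordance \cite[Theorem 2.4]{CNS}.
\item The exterior of a ribbon or regular concordance is built from its negative end with handles of index at most $2$, so its positive end carries the fundamental group. Decomposable concordances are both ribbon and regular. See \cite{Gor} and \cite{Bre}.
\end{enumerate}

\section{Lagrangian rim surgery}\label{sec:rim}

Here we prove Theorem~\ref{thm:rim}. Most of the work takes place in $\R\times J^1S^1$. Setting $u=e^s$ and $p=uy$ identifies this space with a product:
\begin{equation}\label{eq:product}
\R\times J^1S^1=H\times T^*S^1,\qquad H=\{(u,z):u>0\},\qquad \lambda=u\,dz-p\,d\theta .
\end{equation}
The scaling $(z,p)\mapsto(\eta z,\eta p)$ multiplies $\lambda$ by $\eta>0$, and so preserves exact Lagrangians.

\subsection{Two zigzags that overtake each other}

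Fix a Legendrian arc $\zeta\subset J^1[0,\frac14]$ with the following properties.
\begin{itemize}
\item Its front is a single zigzag, with two cusps and no crossings.
\item It equals $\{y=0,z=0\}$ near $\theta=0$, and $\{y=0,z=-1\}$ near $\theta=\frac14$.
\item It satisfies $0\leq y\leq m$ for some $m$.
\end{itemize}
To draw such a front, take a letter Z, whose diagonal has positive slope, and turn its corners into cusps.

For $a,b>0$, form a Legendrian arc in $J^1[0,1]$ from three pieces. Over $[0,\frac14]$, take the image of $\zeta$ under $(\theta,y,z)\mapsto(\theta,ay,az)$. Over $[\frac14,\frac12]$, take its image under $(\theta,y,z)\mapsto(\theta+\frac14,-by,-a-bz)$. Over $[\frac12,1]$, take $\{y=0,z=b-a\}$. Now apply the contactomorphism
\[
(\theta,y,z)\mapsto(\theta,\ y+(a-b),\ z+(a-b)\theta).
\]
The result closes up to a Legendrian knot $P_{a,b}\subset J^1S^1$, which we parametrize as
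\[
\tau\mapsto(\theta(\tau),\,y_{a,b}(\tau),\,z_{a,b}(\tau)).
\]
Here $\theta(\tau)$ does not depend on $(a,b)$, and $y_{a,b}$ and $z_{a,b}$ are linear in $(a,b)$. The front of $P_{a,b}$ is injective, and
\begin{equation}\label{eq:slopes}
(a-b)-mb\ \leq\ y_{a,b}\ \leq\ (a-b)+ma .
\end{equation}
The knot $P=P_{1,1}$ is the zero section with one zigzag of each sign, both located over $[0,\frac12]$.

\begin{lemma}\label{lemma:annulus}
Let $A,B:(0,\infty)\to(0,\infty)$ have positive derivatives, with $A(u)=B(u)=u$ outside a compact set. Define $M\subset H\times T^*S^1$ by
\begin{equation}\label{eq:M}
z=z_{A'(u),B'(u)}(\tau),\qquad \theta=\theta(\tau),\qquad p=y_{A(u),B(u)}(\tau).
\end{equation}
Then:
\begin{enumerate}
\item $M$ is an embedded exact Lagrangian annulus. Outside a compact set it equals $\R\times P$ and the primitive of $\lambda|_M$ vanishes.
\item $p>0$ on $M$ wherever $A>(m+1)B$, and $p<0$ wherever $B>(m+1)A$.
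\end{enumerate}
\end{lemma}

\begin{proof}
Set $w(u,\tau)=z_{A(u),B(u)}(\tau)$. By linearity, $\partial_uw=z$. By the Legendrian condition, $\partial_\tau w=p\,\theta'(\tau)$. Thus $dw=z\,du+p\,d\theta$ on $M$, and
\[
\lambda|_M=d(uz-w).
\]
Where $A=B=u$, we have $z=z_{1,1}$, $p=uy_{1,1}$, and $uz-w=0$.

For fixed $u$, the projection of $M$ to the $(\theta,z)$-annulus is the front of $P_{A'(u),B'(u)}$. This is injective because $A',B'>0$. It is immersed away from the cusps, and $\partial_\tau p\neq0$ at the cusps. So $M$ is embedded, which proves (1). Item (2) follows from \eqref{eq:slopes}.
\end{proof}

The functions $A$ and $B$ measure the sizes of the two zigzags. Neither is allowed to decrease. However, two increasing functions can overtake each other as often as we like, and this is what lets us reuse the zigzags.

\subsection{Following a knot diagram}

Identify $H\times T^*S^1$ with $S^1_\theta\times(H\times\R_p)$. A long knot $I_K\subset H\times\R$, equal to the $u$-axis outside a compact set, gives a smooth annulus $S^1\times I_K$.

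\begin{proposition}\label{prop:pattern}
For every knot $K$ there is an embedded exact Lagrangian annulus $\Pi\subset\R\times J^1S^1$ with the following properties.
\begin{enumerate}
\item Outside a compact set, $\Pi$ is the cylinder over a rescaling of $P$, and the primitive of $\lambda|_\Pi$ vanishes.
\item $\Pi$ is smoothly isotopic to $S^1\times I_K$. For $|s|$ large, the isotopy is independent of $s$ and is supported over $\theta\in[0,\frac12]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a long knot diagram of $K$. Traveling along it, we pass through crossings $N$ times, each time as an overpass or an underpass.

\medskip
\noindent\textit{Step 1: Choosing the sizes.} Pick disjoint closed intervals $I_1<\dots<I_N$ in $(0,\infty)$ and functions $A,B$ as in Lemma~\ref{lemma:annulus} such that
\begin{align*}
A>(m+1)B\text{ on }I_j&\quad\text{if the $j$th pass is an overpass},\\
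B>(m+1)A\text{ on }I_j&\quad\text{if the $j$th pass is an underpass}.
\end{align*}
To find them, take positive functions $a(s),b(s)$ that equal $1$ outside a compact set and have the required ratios on successive intervals. Stretch the variable $s$ until $|a'|<a$ and $|b'|<b$. Then set $A(u)=u\,a(\log u)$ and $B(u)=u\,b(\log u)$. Let $M$ be the resulting annulus.

\medskip
\noindent\textit{Step 2: An isotopy of $M$.} Round the cusps of $\zeta$ and straighten its front, keeping the $y$-coordinate of each point fixed. This gives smooth arcs $\zeta^r$, $r\in[0,1]$, fixed near their endpoints, with $\zeta^0=\zeta$. For $r>0$ the $(\theta,z)$-projection of $\zeta^r$ is an embedded arc, and for $r=1$ it is a graph over the $\theta$-axis.

Using $\zeta^r$ in place of $\zeta$ in \eqref{eq:M} gives embedded annuli $M^r$, all with the same function $p(u,\tau)$. The annulus $M^1$ is a graph over the $(u,\theta)$-coordinates. Continue by linear interpolation to the graph
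\[
M^2=\{z=0,\ p=A(u)-B(u)\}.
\]
Throughout this isotopy $M^r$, $r\in[0,2]$, the coordinate $z$ is bounded. Over each $I_j$, the coordinate $p$ is positive for an overpass and negative for an underpass.

\medskip
\noindent\textit{Step 3: Bending.} Parametrize the diagram by an immersion $\sigma:(0,\infty)\to H$, with $\sigma(u)=(u,0)$ outside a compact set, so that the $j$th pass occurs in the interior of $I_j$. By adding a graphical bump to a straight part of $\sigma$, arrange that $\int_\sigma u\,dz=0$.

The neighborhood theorem for immersed curves extends $\sigma$ to an area-preserving immersion
\[
\Phi:(0,\infty)\times(-\ve,\ve)\to H
\]
that is the identity for $u$ outside a compact set. Take $\ve$ small. Then two distinct points have the same image under $\Phi$ only if they lie over intervals $I_j$ and $I_{j'}$ that belong to the two passes through a single crossing.

Rescale $(z,p)$ by a factor $\eta$ so small that every $M^r$ lies in $\{|z|<\ve\}$, and keep the same names. The map $\Phi\times\mathrm{id}$ is a local diffeomorphism, and we claim that it is injective on each $M^r$. Indeed, two distinct points with the same image would lie over such a pair $I_j,I_{j'}$ and would have the same $p$-coordinate. But $p$ has opposite signs over these two intervals.

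Set $\Pi=(\Phi\times\mathrm{id})(M^0)$. It is an embedded Lagrangian. We have $\Phi^*(u\,dz)-u\,dz=dG$, where $G=0$ for small $u$ and $G=\int_\sigma u\,dz=0$ for large $u$. Together with Lemma~\ref{lemma:annulus}, this gives (1).

The annuli $(\Phi\times\mathrm{id})(M^r)$ form an isotopy from $\Pi$ to the product of $S^1$ with the arc
\[
u\mapsto\bigl(\sigma(u),\ \eta(A(u)-B(u))\bigr).
\]
This arc projects to the chosen diagram and has the prescribed overpasses, so it is $I_K$. Where $A=B=u$, the isotopy is the cylinder over an isotopy from the rescaled $P$ to the zero section, supported over $[0,\frac12]$. This gives (2).
\end{proof}

\begin{remark}
With one zigzag there is only one increasing function, so at each crossing the later sheet would always be on the same side. Only diagrams of the unknot would arise. This agrees with \cite[Theorem 1.6]{DR}.
\end{remark}

\subsection{Inserting the model}

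Write $N_\ve=\{|y|,|z|<\ve\}\subset J^1S^1$, and let $J\subset S^1$ be the image of $[-\frac18,\frac58]$. For $T>0$, set
\[
\Omega=\bigl([0,T]\times N_\ve\bigr)\ \cup\ \bigl(\R\times(N_\ve\cap\{\theta\in J\})\bigr).
\]
This is our model for a neighborhood of $\delta\cup\gamma$.

\begin{lemma}\label{lemma:model}
Let $L,\delta,\gamma$ be as in Theorem~\ref{thm:rim} and let $T>0$. There are an adapted form $\lambda'$, a number $\ve>0$, and an embedding $\Psi:\Omega\to X$ such that
\[
\Psi^*\lambda'=e^s(dz-y\,d\theta),\qquad \Psi^{-1}(L)=\Omega\cap\{y=z=0\},
\]
and the zero section at $s=0$ is mapped to $\delta$. The two ends of $\Omega$ are mapped to the ends of $X$ that contain the ends of $\gamma$, and there $\Psi$ commutes with translation in $s$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is cylindrical at its ends. Choose a collar $[0,T]\times\delta\subset L$ that meets $\gamma$ in $[0,T]\times\{\mathrm{pt}\}$, with $\gamma$ running in the increasing direction. Choose a vector field $W$ on $L$ that equals $\partial_s$ on the ends, is the unit coordinate field on the collar, and has $\gamma$ as a flow line.

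Flow lines near $\gamma$ also run from the negative end to the positive end and cross the collar once. Choose the coordinate $\theta$ on $\delta$ so that $J$ contains $\gamma\cap\delta$ and meets only such flow lines.

Let $\lambda'$ be adapted to $(L,W)$. A hypersurface through $\delta$ transverse to the Liouville field of $\lambda'$ inherits a contact form for which $\delta$ is Legendrian. By the Legendrian neighborhood theorem, it contains a strict copy of $N_\ve$ with $\delta$ as zero section. Flowing this copy defines a local diffeomorphism $\Psi$ with the stated pullback.

By the choice of $J$, the map $\Psi$ is injective on $\Omega\cap\{y=z=0\}$. It commutes with translation at both ends, since $\lambda'=\lambda$ there. By compactness, for small $\ve$ it is an embedding whose image meets $L$ only along $\{y=z=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rim}]
Take $\Pi$ from Proposition~\ref{prop:pattern}. Translate it in $s$ and choose $T$ so that $\Pi$ and its isotopy are cylindrical outside $1<s<T-1$. Apply Lemma~\ref{lemma:model} with this $T$. Then rescale $(y,z)$ so that $\Pi$ and its isotopy lie in $\R\times N_\ve$. Rescaling does not change $T$.

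Define
\[
L'=\bigl(L-\Psi(\Omega)\bigr)\cup\Psi(\Pi\cap\Omega).
\]
Outside $1<s<T-1$, the annulus $\Pi$ differs from the zero section only over $[0,\frac12]\subset\operatorname{int}J$. So $L'$ is a smoothly embedded Lagrangian. Its ends are cylindrical over $\Lambda_\pm$ with the two zigzags of $P$ inserted.

The form $\lambda'$ vanishes on $L$. Its restriction to $\Pi$ has a primitive supported in $0<s<T$, which we extend by zero to a function $h'$ on $L'$. Then $\lambda|_{L'}=d(h'-F)$, and $h'-F$ is constant on each end. Thus $L'$ is an exact cobordism from $S_+S_-(\Lambda_-)$ to $S_+S_-(\Lambda_+)$.

Finally, the isotopy of Proposition~\ref{prop:pattern}(2) takes $L'$ to the surface obtained by inserting $S^1\times I_K$ along $\delta$. In the coordinates \eqref{eq:product}, the conormal direction of $\delta$ is $\partial_z$. The product structure therefore uses the Lagrangian pushoff, and this surface is $L_K(\delta)$.
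\end{proof}

\section{Knotted self-concordances}\label{sec:self}

We distinguish the groups \eqref{eq:pushout} by counting their finite representations. Let $K_n$ be the connected sum of $n\geq1$ figure-eight knots.

\begin{lemma}\label{lemma:groups}
Let $\pi$ be a knot group, and let $\mu,\ell\in\pi$ be commuting elements with $\mu\notin\langle\ell\rangle$. Form the pushout $G_n=\pi*_{\Z^2}(\pi_{K_n}\times\Z)$ as in \eqref{eq:pushout}. The groups $G_n$ are pairwise non-isomorphic, and no map $\pi\to G_n$ in the pushout is surjective.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a finite group. For a homomorphism $\rho:\pi\to\Gamma$, let $c(\rho)$ be the number of homomorphisms $\pi_{K_1}\to\Gamma$ that send the meridian to $\rho(\mu)$ and whose image commutes with $\rho(\ell)$. The abelian representation shows that $c(\rho)\geq1$.

The group $\pi_{K_n}$ is the amalgam of $n$ copies of $\pi_{K_1}$ along the meridian. Hence $\rho$ has exactly $c(\rho)^n$ extensions to $G_n$, and
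\[
|\mathrm{Hom}(G_n,\Gamma)|=\sum_\rho c(\rho)^n .
\]
It suffices to find $\Gamma$ and $\rho$ with $c(\rho)\geq2$. The count is then strictly increasing in $n$. Moreover, two different representations of $G_n$ agree on $\pi$, so $\pi\to G_n$ is not onto.

By Theorem~\ref{thm:ham}, there is a homomorphism $\rho:\pi\to\Gamma_0$ to a finite group with $\rho(\mu)\notin\langle\rho(\ell)\rangle$. Let $C=\langle\rho(\mu),\rho(\ell)\rangle$. Then $C/\langle\rho(\ell)\rangle$ is cyclic of some order $d\geq2$, generated by $\rho(\mu)$. Consider the quotient
\[
V=\Z[t^{\pm1}]/(t^2-3t+1,\ t^d-1)
\]
of the Alexander module of the figure-eight knot. It is finite of order $\phi^{2d}+\phi^{-2d}-2\geq5$, where $\phi$ is the golden ratio. Let $C$ act on $V$ with $\rho(\mu)$ acting by $t$ and $\rho(\ell)$ acting trivially. Set
\[
\Gamma=\bigl(\Z[\Gamma_0]\otimes_{\Z[C]}V\bigr)\rtimes\Gamma_0 .
\]
This finite group contains $\Gamma_0$ and $V\rtimes C$, and we regard $\rho$ as a map to $\Gamma$.

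The metabelian quotient $\pi_{K_1}\to V\rtimes\Z$, followed by the map sending the generator of $\Z$ to $\rho(\mu)$, is a homomorphism to $V\rtimes C$. It sends the meridian to $\rho(\mu)$, and its image commutes with $\rho(\ell)$. Its image contains $V$, so it is not the abelian representation. Thus $c(\rho)\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self}]
Apply Theorem~\ref{thm:rim} to $L=\R\times\Lambda$, with $\delta=\{0\}\times\Lambda$, with $\gamma$ a vertical line, and with $K=K_n$. We obtain self-concordances of $S_+S_-(\Lambda)$. By \eqref{eq:pushout}, their groups are the $G_n$ of Lemma~\ref{lemma:groups}, where $\pi=\pi_1(S^3-\Lambda)$, the element $\mu$ is the meridian, and $\ell$ is the contact longitude.

It remains to check that $\mu\notin\langle\ell\rangle$. If $\Lambda$ is smoothly knotted, then $\mu$ and $\ell$ are a basis of a subgroup $\Z^2\subset\pi$. If $\Lambda$ is an unknot other than $U$, then $\tb(\Lambda)\leq-2$ by the classification of Legendrian unknots \cite{EF}. In that case $\pi=\langle\mu\rangle\cong\Z$ and $\ell=\mu^{\tb(\Lambda)}$.

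So the groups are pairwise non-isomorphic. The inclusion of the positive end induces the map $\pi\to G_n$, which is not onto. Hence these concordances are not ribbon, regular, or decomposable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unknots}]
Choose $0\leq a'\leq a-1$ and $0\leq b'\leq b-1$ with $a'+b'=n-1$, and let $\Lambda=S_+^{a'}S_-^{b'}(U)$. Capping off $\R\times\Lambda$ gives an unknotted sphere with equator $\delta$. The Lagrangian pushoff links this sphere $\tb(\Lambda)=-n$ times.

Tying $K$ along the equator with such a framing is Zeeman's definition of the $(\pm n)$-twist spin of $K$ \cite{Zee}. The sign is immaterial, since changing it amounts to replacing $K$ by its reversed mirror image. Theorem~\ref{thm:rim} realizes this $2$-knot on $S_+S_-(\Lambda)$. Stabilizing the concordance further along a vertical arc brings its ends to $S_+^aS_-^b(U)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transverse}]
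Let $\Lambda$ be a Legendrian approximation of the transverse knot. Negative stabilization does not change the positive pushoff, so we may assume $\Lambda\neq U$. The positive pushoff of $S_+S_-(\Lambda)$ is the once-stabilized transverse knot. Now perturb the concordances of Theorem~\ref{thm:self} to symplectic ones.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twist}]
Let $C_n$ be the self-concordances of $S_+^2S_-(U)$ obtained above from $\Lambda=S_+(U)$. Take their satellites by the Legendrian Whitehead pattern. The ends are the $(-4)$-twisted positive Whitehead double of the unknot, which is the positive twist knot $9_2$. Like every Legendrian Whitehead double, it has a genus one filling, given by the annulus of Section~\ref{sec:exotic} followed by one saddle.

The exterior of the satellite is the exterior of $C_n$ glued to the product of the pattern exterior with an interval. Its group is therefore $\pi*_{\Z^2}(\pi_{K_n}\times\Z)$. Here $\pi$ is the group of the twist knot, $\mu$ is the meridian of the companion solid torus, and $\ell=\mu^{-2}$.

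The element $\mu$ is nontrivial in $\pi$. Otherwise, by Dehn's lemma, it would bound a disk disjoint from the knot, and twisting along it would not change the knot type; but such twisting runs through different twist knots. Knot groups are torsion-free, so $\mu\notin\langle\mu^2\rangle$. Lemma~\ref{lemma:groups} finishes the proof as before.
\end{proof}

\section{Exotic cobordisms}\label{sec:exotic}

To apply Theorem~\ref{thm:jmz}, we need a curve whose Lagrangian pushoff differs by one meridian from the pushoff along a compressing disk. We first arrange for the two pushoffs to agree, and then correct the framing with a third stabilization.

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
Let $\Lambda_0$ be a topologically slice Legendrian knot with $\tb(\Lambda_0)=0$. For example, the untwisted positive Whitehead double of the right-handed trefoil has a representative with $\tb=1$, which we stabilize once. It has trivial Alexander polynomial, so it is topologically slice \cite{FQ}. Place $\Lambda_0$ in a Darboux ball $B$ disjoint from $U$.

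Use the coordinates \eqref{eq:product} on the symplectization of a standard neighborhood of $\Lambda_0$. Let $\sigma\subset H$ be an embedded U-shaped curve, with $|z|$ small, that ends in two horizontal rays and on which $u$ has a unique minimum $u_0$. After adding a long, shallow bump to one ray, we have $\int_\sigma u\,dz=0$. Then $\sigma\times\{p=0\}$ is an exact annulus filling of the oppositely oriented $2$-copy of $\Lambda_0$. Join its boundary components by an orientable Legendrian surgery. This gives an exact genus one filling $F$ of a knot, and $F$ is smoothly a quasipositive surface.

Let $\delta\subset F$ be the circle over the minimum of $u$. It is non-separating, and it is a copy of $\Lambda_0$ in the level $u=u_0$. It bounds a locally flat disk $D$ in the part of $\R\times B$ below this level, and $D$ meets $F$ only in $\delta$.

The normal direction of $\delta$ in $F$ is $\partial_z$. This is the contact framing, which equals the Seifert framing since $\tb(\Lambda_0)=0$. So $D$ is a compressing disk. The conormal direction of $\delta$ is $\partial_u$, so the Lagrangian pushoff is the pushoff along $D$.

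Join $F$ to $\R\times U$ by one more Legendrian surgery. We obtain an exact cobordism $L$ from $U$ to $\partial F$, and capping off its negative end recovers $F$ up to isotopy. Since $\delta$ is non-separating, there is an arc $\gamma$ between the two ends that meets $\delta$ once.

Let $\widehat L$ be the positive stabilization of $L$ along $\gamma$. In the model of Lemma~\ref{lemma:model}, the circle $\delta$ is Legendrian, its Lagrangian pushoff is its contact pushoff, and the operation stabilizes it once. So $\widehat L$ is smoothly isotopic to $L$, and the Lagrangian pushoff of $\delta$ has changed by one meridian.

Apply Theorem~\ref{thm:rim} to $\widehat L$, with $K$ the connected sum of $n$ trefoils. We obtain exact cobordisms $L_n$ from $S_+^2S_-(U)$ to $\Lambda=S_+^2S_-(\partial F)$. Smoothly, $L_n$ is the $(\pm1)$-twist rim surgery on $L$ along $\delta$. By Theorem~\ref{thm:jmz}, the $L_n$ are pairwise homeomorphic.

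The knot $\partial F$ has slice genus one, so a diffeomorphism from $L_n$ to $L_{n'}$ preserves the negative end. Every diffeomorphism of $(S^3,U)$ is isotopic to a linear one, and so extends over the standard disk in $B^4$. Capping off therefore gives a diffeomorphism $(B^4,F_n)\cong(B^4,F_{n'})$, and Theorem~\ref{thm:jmz} forces $n=n'$.
\end{proof}

\section{The remaining unknot and other \texorpdfstring{$2$}{2}-knots}\label{sec:remaining}

By Theorem~\ref{thm:self} and \cite[Theorem 1.6]{DR}, the unknot $S_+^aS_-^b(U)$ has knotted self-concordances when $ab\geq2$ and has none when $ab=0$. Our construction says nothing when $a=b=1$. It then produces $1$-twist spins, which are unknotted by Zeeman's theorem \cite{Zee}.

\begin{question}
Is every Lagrangian self-concordance of $S_+S_-(U)$ smoothly unknotted?
\end{question}

One can also strengthen Question~\ref{q:main} by prescribing the smooth type of the concordance. Corollary~\ref{cor:unknots} gives a universal bound for $n$-twist spins with $n\geq1$ fixed, however complicated the knot being spun. It does not cover all $2$-knots. The number of twists is $|\tb(\Lambda)|$ for the unknot $\Lambda$ we start from, and this is never zero, so even untwisted spins lie outside the construction.

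\begin{question}
Is there a single Legendrian unknot whose Lagrangian self-concordances realize every $2$-knot?
\end{question}

\end{document}
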